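\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\binf}{\bm{\infty}}
\newcommand{\dO}{\Delta_{\mathcal O}}
\newcommand{\dR}{\Delta_{\mathcal R}}
\newcommand{\dB}{\Delta_{\mathcal B}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}{Remark}
\newtheorem*{cond}{Condition $(\mathrm N_p)$}

\title{Kolmogorov's uniform limit theorem for minima:\\ Sharp rates, high dimensions and finite exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
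\maketitle

\begin{abstract}
We determine how far the componentwise minimum (or maximum) of independent random vectors can be from the class of minimum infinitely divisible (min-id) laws. Nothing is assumed about tails, densities or the dependence between components. For $n$ i.i.d.\ vectors in dimension $d\geq2$, the worst-case distance has exact order $1/n$ for survival functions, $\min\{1,(\log d)^2/n\}$ for rectangles and $\min\{1,d/n\}$ in total variation. The same rates hold for non-identically distributed vectors, with $1/n$ replaced by a negligibility parameter. In total variation, $d$ may be replaced by the expected number of observations that contribute to the minimum, which covers stochastic processes and convex hulls. On a general semilattice, the total variation theorem holds if and only if the breadth $b$ is finite, and the rate is $b/n$. Finally, we prove a finite version of the correspondence between exchangeable min-id sequences and non-decreasing infinitely divisible processes: any $k$ components of a minimum of $n$ i.i.d.\ exchangeable $d$-vectors are within $O(k/n+k^2/d)$ of such a sequence, and both terms are needed.
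\end{abstract}

\section{Introduction}

This article connects two classical subjects: Kolmogorov's problem of uniform approximation by infinitely divisible laws, and the theory of minimum/maximum infinitely divisible (min-id/max-id) distributions. Kolmogorov \cite{Kol} discovered that the distribution function of a sum of $n$ i.i.d.\ random variables is close to an infinitely divisible one, with an error that does not depend on the law of the summands. He also proved a second theorem, for non-identical summands that are small with high probability. The optimal rate in the first theorem is $n^{-2/3}$, a result of Arak, see \cite{AZ}. A multivariate version is due to Presman \cite{Pre}, and Zaitsev \cite{Zai} showed that the theorem fails in total variation.

On the side of extremes, max-id laws are known to be the weak limits of maxima in triangular arrays of fixed dimension, see \cite{BR,Hus} and \cite[Chapter 5]{Res}. Br\"uck, Mai and Scherer \cite{BMS} identified the exchangeable min-id sequences with the non-negative, non-decreasing infinitely divisible processes.

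Max-id laws are fitted to block maxima when the block is too short for a limit theorem to be trusted and the number of sites is large \cite{HOT}. The model is exact if the events arrive according to a Poisson process. Actual blocks have a fixed length, their observations need not be identically distributed, and an actual homogeneous population is finite. It is therefore natural to ask in which dimensions, and for which events, a min-id model can be accurate at all.

We answer this question for independent observations. Let $\bm M$ be the componentwise minimum of independent $d$-dimensional vectors $\bm X^{(1)},\ldots,\bm X^{(n)}$. Let $\bm Y$ be the \emph{accompanying} min-id vector, defined by
\begin{equation}\label{eq:acc}
\pp(\bm Y>\bm x)=\exp\Big(-\sum_{i=1}^n\big(1-\pp(\bm X^{(i)}>\bm x)\big)\Big).
\end{equation}
Table~\ref{tab} lists our bounds on the distance between $\bm M$ and $\bm Y$. In the worst case, no other min-id law improves any entry by more than an absolute constant. Thus Kolmogorov's theorem does hold in total variation for minima, exactly when $d=o(n)$. For rectangles it holds exactly when $\log d=o(\sqrt n)$. This logarithmic dependence on the dimension parallels the central limit theorem for rectangles \cite{CCK}, but needs no moment or non-degeneracy condition.

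\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
 & survival functions & rectangles & all Borel sets\\ \hline
i.i.d.\ vectors & $1/n$ & $(\log d)^2/n$ & $d/n$\\
independent vectors with $(\mathrm N_p)$ & $p$ & $p(\log d)^2$ & $pd$
\end{tabular}
\caption{Exact order of the worst-case distance to the min-id class for $d\geq2$. Entries are to be capped at $1$. Condition $(\mathrm N_p)$ is defined in Section~\ref{sec:minid}.}
\label{tab}
\end{table}

Earlier total variation results for multivariate extremes concern convergence to a limit in fixed dimension, under conditions on the tail \cite{KR,FPR}. A standard non-asymptotic method is to restrict the sample to a deterministic tail region and to apply a Poisson approximation there \cite{BH,FHR,Roo}. For i.i.d.\ vectors this gives the order $d\log(n)/n$. The method is of no use once the tail region carries most of the probability, which is typical for $d\geq n$, and it gives no lower bounds. Our upper bound for survival functions is elementary. To our knowledge, the other upper bounds in Table~\ref{tab} and the lower bounds are new.

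For the total variation bound we replace the deterministic region by the random region of points that would change the minimum. The likelihood ratio between the sample and its Poissonization then becomes a permanent. We bound it from below by Gurvits' form \cite{Gur} of the van der Waerden inequality. For rectangles we compare the two models one observation at a time, and show that each comparison involves only two violated constraints. This argument is inspired by Boppana's bound \cite{Bop} on the sensitivity of Boolean formulas.

Several other ideas are taken from the literature. Random regions of the above kind, and the variance identity we need for them, appear in \cite{BaR,LM1,LM2}. The Beta law in Appendix~\ref{app:blocks} is obtained as in Campi and Garatti \cite{CG}. Density ratio bounds for binomial and Beta laws are developed in \cite{DSW}. Our finite exchangeability theorem applies the sampling coupling of Diaconis and Freedman \cite{DF} to the atoms of a Poisson process.

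\subsection*{Structure of the manuscript}

Section~\ref{sec:prelim} recalls min-id laws and states a Poisson approximation theorem for selection rules. Section~\ref{sec:main} contains the main results: the sharp rates, their dimension-free and statistical versions, the solution on general semilattices, and the finite version of the theorem of \cite{BMS}. Section~\ref{sec:ex} applies them to known models, and Section~\ref{sec:concl} concludes. The proofs are collected in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Inequalities and minima of vectors are componentwise. We write $\bm x\wedge\bm y$ for the minimum and set $\min\emptyset=\binf$. All random vectors take values in $S_d=(-\infty,\infty]^d$, and $E_d=S_d\setminus\{\binf\}$. Statements about maxima follow by a change of sign.

Let $\mathcal R$ be the class of rectangles $\{\bm x:\bm a<\bm x\leq\bm b\}$ with $-\infty\leq a_j<b_j\leq\infty$. Let $\mathcal O$ be the subclass with $\bm b=\binf$, and let $\mathcal B$ be the class of Borel sets. For each such class $\mathcal A$ put
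\[
\Delta_{\mathcal A}(\bm U,\bm V)=\sup_{A\in\mathcal A}|\pp(\bm U\in A)-\pp(\bm V\in A)|.
\]
Thus $\dO$ compares survival functions and $\dB$ is the total variation distance. We use $\dB$ on other spaces as well.

\subsection{Min-id distributions and accompanying laws}\label{sec:minid}

A random vector is \emph{min-id} if, for every $m$, it is distributed as the minimum of $m$ i.i.d.\ vectors. A sequence is min-id if all its finite-dimensional margins are. We use three known facts.

\begin{enumerate}
\item[(F1)] A vector whose survival function is positive on $\RR^d$ is min-id if and only if it is distributed as the minimum of a Poisson process on $E_d$ whose intensity is finite on all sets $\{x_j\leq t\}$, $t\in\RR$. The intensity is called the exponent measure. See \cite[Proposition 5.8]{Res} and \cite[Proposition 2.7]{BMS}.
\item[(F2)] Every min-id vector $\bm Z$ is associated: $\Cov(f(\bm Z),g(\bm Z))\geq0$ for bounded measurable non-increasing $f,g$ \cite[Proposition 5.29]{Res}.
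\item[(F3)] The exchangeable min-id sequences with positive finite-dimensional survival functions are exactly those with
\begin{equation}\label{eq:chron}
\pp(Z_1>t_1,\ldots,Z_k>t_k)=\ee\exp(-H_{t_1}-\cdots-H_{t_k}),
\end{equation}
where $H$ is an extended chronometer with $H_{-\infty}=0$ and $\pp(H_t=\infty)<1$ for all $t$. An \emph{extended chronometer} is a non-decreasing, c\`adl\`ag, infinitely divisible process with values in $[0,\infty]$. Such an $H$ is distributed as a non-decreasing drift plus the sum of the atoms of a Poisson process of non-negative, non-decreasing paths. See \cite[Theorem 3.1 and Proposition 2.16]{BMS}.
\end{enumerate}
We call the sequences in (F3) \emph{chronometer sequences}.

Let $\bm X^{(1)},\ldots,\bm X^{(n)}$ be independent. Write $P_i$ for the restriction of the law of $\bm X^{(i)}$ to $E_d$, and put $\mu=\sum_iP_i$. Throughout,
\[
\bm M=\min_{i\leq n}\bm X^{(i)},\qquad \bm Y=\min\Pi,
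\]
where $\Pi$ is a Poisson process with intensity $\mu$. Then $\bm Y$ is min-id and satisfies \eqref{eq:acc}. The case $n=1$ shows that $\bm M$ is arbitrary unless single observations are negligible.

\begin{cond}
For every $i\leq n$ and every Borel set $A\subset E_d$,
\[
P_i(A)\leq p\,\big(1+\mu(A)\big).
\]
\end{cond}

This condition covers the settings of both theorems of Kolmogorov. Arbitrary i.i.d.\ vectors satisfy it with $p=1/n$. Arbitrary independent vectors satisfy it with $p=\max_i\pp(\bm X^{(i)}\neq\binf)$.

\subsection{Selection rules}

Let $T$ be a standard Borel space. We attach a \emph{mark} in $[0,1]$ to each point of $T$. A \emph{configuration} is a finite subset of $T\times[0,1]$ with distinct marks. The next definition is a finite form of the notion of a stopping set, see \cite{LM2}.

\begin{defn}[Selection rule]
A selection rule is a measurable map that assigns to each configuration $\omega$ a subset $\kappa(\omega)\subset\omega$, together with sets $Z(\xi)\subset T\times[0,1]$ for which $(z,\xi)\mapsto\id\{z\in Z(\xi)\}$ is measurable, such that for all $\xi\subset\omega$
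\begin{equation}\label{eq:sel}
\kappa(\omega)=\xi\quad\Longleftrightarrow\quad\kappa(\xi)=\xi\ \text{ and }\ (\omega\setminus\xi)\cap Z(\xi)=\emptyset.
\end{equation}
\end{defn}

\begin{ex}[Extremal points]\label{ex:extremal}
Let $T=S_d$ with $d\in\N\cup\{\infty\}$. For each $j$, order the points with $x_j<\infty$ by $x_j$, and break ties by the marks. Let $\kappa(\omega)$ consist of the points of $\omega$ that come first in at least one of these orders. Let $Z(\xi)$ consist of the points that would come first in some order if added to $\xi$.

The set $\omega\setminus\xi$ avoids $Z(\xi)$ if and only if $\kappa(\omega)\subset\xi$, and in that case $\kappa(\omega)=\kappa(\xi)$. This gives \eqref{eq:sel}. Moreover, $\min\kappa(\omega)=\min\omega$ and $|\kappa(\omega)|\leq d$.
\end{ex}

Now let $P_1,\ldots,P_n$ be any sub-probability measures on $T$ with sum $\mu$. Independently for each $i$, draw one point from $P_i$, or no point with probability $1-P_i(T)$. Give these points independent uniform marks and call the resulting configuration $\eta$. Let $\Pi$ be a uniformly marked Poisson process with intensity $\mu$.

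\begin{prop}[Poisson approximation of selected points]\label{prop:sel}
Let $\kappa$ be a selection rule.
\begin{enumerate}
\item If $P_i\leq p\mu$ for all $i$, then $\dB(\kappa(\eta),\kappa(\Pi))\leq6p\,\ee|\kappa(\Pi)|$. If in addition $|\kappa|\leq d$, the distance is at most $4pd$.
\item If $P_1=\cdots=P_n$, then $\kappa(\eta)$ has a density $R$ with respect to the law of $\kappa(\Pi)$ with $R(\xi)\leq(1-|\xi|/n)^{-1/2}$ for $|\xi|<n$. Moreover, $\dB(\kappa(\eta),\kappa(\Pi))\leq\ee|\kappa(\eta)|/n$.
\end{enumerate}
\end{prop}

\begin{proof}
See Appendix~\ref{app:sel}.
\end{proof}

If $\kappa$ selects the points in a fixed region, bounds of this type are known \cite{BH,Roo,DSW}. Here the region may depend on the sample.

\section{Main results: The distance from minima to min-id laws}\label{sec:main}

\subsection{Minima of independent vectors are uniformly close to min-id laws}

\begin{thm}[Uniform limit theorem for minima]\label{thm:upper}
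Under Condition $(\mathrm N_p)$,
\[
\dO(\bm M,\bm Y)\leq2p,\qquad \dR(\bm M,\bm Y)\leq70\,p\log^2(2d),\qquad \dB(\bm M,\bm Y)\leq8pd.
\]
\end{thm}

\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

For sums, the optimal rate requires more elaborate approximations than the accompanying law \cite{AZ}. For minima, the accompanying law already has the optimal order for all three distances.

\begin{thm}[No min-id law does better]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all $n\geq1$ and $d\geq2$, and for each of the three inequalities below, there are i.i.d.\ vectors $\bm X^{(1)},\ldots,\bm X^{(n)}$ in $\{0,\infty\}^d$ such that the inequality holds for every min-id vector $\bm Z$:
\[
\dO(\bm M,\bm Z)\geq\frac cn,\qquad
\dR(\bm M,\bm Z)\geq c\min\Big\{1,\frac{\log^2(2d)}n\Big\},\qquad
\dB(\bm M,\bm Z)\geq c\min\Big\{1,\frac dn\Big\}.
\]
\end{thm}

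\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

The choice $n=\lceil1/p\rceil$ gives the lower bounds in the second row of Table~\ref{tab}.

\begin{rem}[Distribution functions]
The lower bound for $\dR$ is attained on sets $\{\bm x\leq\bm b\}$. Hence the distribution function of a minimum is approximated at the rate $(\log d)^2/n$, although its survival function is approximated at the rate $1/n$.
\end{rem}

\subsection{The effective dimension is the number of extremal observations}

Let $K$ be the number of observations among $\bm X^{(1)},\ldots,\bm X^{(n)}$ selected in Example~\ref{ex:extremal}, and let $K_\Pi$ be the corresponding number for $\Pi$. For yearly extremes of daily data, $K$ is the number of distinct days on which some site attains its yearly extreme.

\begin{thm}[Dimension-free and relative bounds]\label{thm:free}
Let $d\in\N\cup\{\infty\}$.
\begin{enumerate}
\item If $P_i\leq p\mu$ for all $i$, then $\dB(\bm M,\bm Y)\leq6p\,\ee K_\Pi$.
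\item If the $\bm X^{(i)}$ are i.i.d., then $\dB(\bm M,\bm Y)\leq\ee K/n$.
\item If the $\bm X^{(i)}$ are i.i.d.\ and $d<n$, then for every Borel set $A$
\[
\pp(\bm M\in A)\leq(1-d/n)^{-1/2}\,\pp(\bm Y\in A).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:sel} to Example~\ref{ex:extremal}. The minimum is a function of the selected points.
\end{proof}

For continuous margins, $\ee K/n$ is the probability that the $n$th observation breaks the record in at least one component. Part 3 shows that the accompanying model cannot underestimate any event, however rare, by more than the stated factor.

A statistician observes several blocks. Write $\bm U^{\otimes r}$ for a tuple of $r$ independent copies of $\bm U$.

\begin{thm}[Number of blocks needed to reject a min-id model]\label{thm:blocks}
Let $2\leq d\leq n/2$ and $r\in\N$. For arbitrary i.i.d.\ vectors,
\[
\dB(\bm M^{\otimes r},\bm Y^{\otimes r})\leq\sqrt r\,d/n.
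\]
Conversely, there are i.i.d.\ vectors such that $\dB(\bm M^{\otimes r},\bm Z^{\otimes r})\geq1-2\exp(-crd^2/n^2)$ for every min-id vector $\bm Z$, where $c>0$ is absolute.
\end{thm}

\begin{proof}
See Appendix~\ref{app:blocks}.
\end{proof}

The critical number of blocks is therefore $(n/d)^2$.

\subsection{On a semilattice the rate is determined by the breadth}

Let $T$ be a standard Borel space with a measurable, commutative, associative and idempotent operation $\wedge$ that has a neutral element. We call $T$ a \emph{measurable semilattice}. Its \emph{breadth} $b$ is the least number such that every finite family has a subfamily of at most $b$ elements with the same meet. If there is no such number, then $b=\infty$. A law on $T$ is \emph{$\wedge$-id} if, for every $m$, it is the law of a meet of $m$ i.i.d.\ elements. Put
\[
\Delta_n(T)=\sup\ \inf\ \dB(X_1\wedge\cdots\wedge X_n,Z),
\]
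where the supremum is over all i.i.d.\ $X_1,\ldots,X_n$ and the infimum is over all $\wedge$-id $Z$.

\begin{thm}[Kolmogorov's problem on semilattices]\label{thm:semi}
For every measurable semilattice of breadth $b\in\{2,3,\ldots,\infty\}$ and every $n$,
\[
c\min\{1,b/n\}\leq\Delta_n(T)\leq\min\{1,4b/n\},
\]
where $c>0$ is absolute. In particular, $\Delta_n(T)\to0$ if and only if $b<\infty$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:semi}.
\end{proof}

\subsection{Finite exchangeable minima are close to chronometer sequences}

The representation \eqref{eq:chron} requires infinite divisibility and infinite exchangeability. Both can be replaced by their finite counterparts. For $\bm x\in S_d$ let $G_{\bm x}(t)=d^{-1}\#\{j:x_j\leq t\}$, and write $\bm x_{[k]}=(x_1,\ldots,x_k)$.

\begin{thm}[Finite de Finetti theorem for minima]\label{thm:finite}
Let $1\leq k\leq d$.
\begin{enumerate}
\item Let $\bm W$ be an exchangeable min-id vector in $S_d$ with positive survival function on $\RR^d$. Let $\Xi$ be a Poisson process whose intensity is the exponent measure of $\bm W$. Then
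\begin{equation}\label{eq:H}
H_t=-\sum_{\bm x\in\Xi}\log\big(1-G_{\bm x}(t)\big)
\end{equation}
defines a chronometer sequence $\bm Z$ with $\dB(\bm W_{[k]},\bm Z_{[k]})\leq k(k-1)/d$.
\item Let $\bm X^{(1)},\ldots,\bm X^{(n)}$ be independent exchangeable vectors in $S_d$ that satisfy $(\mathrm N_p)$. Then \eqref{eq:H} with $\Xi=\Pi$ defines a chronometer sequence $\bm Z$ with
\[
\dB(\bm M_{[k]},\bm Z_{[k]})\leq8pk+\frac{k(k-1)}d.
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:finite}.
\end{proof}

The theorem of Diaconis and Freedman \cite{DF} does not give part 1, since its approximating sequence need not be min-id.

\begin{thm}[Both error terms are needed]\label{thm:finitelower}
There are absolute constants $c,C>0$ such that the following statements hold.
\begin{enumerate}
\item For all $2\leq k\leq d$ there is a vector $\bm W$ as in Theorem~\ref{thm:finite} with $\dB(\bm W_{[k]},\bm Z_{[k]})\geq c\min\{1,k^2/d\}$ for every exchangeable sequence $\bm Z$.
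\item For all $n\geq C$ and $k\geq C\log n$ there are i.i.d.\ exchangeable sequences $\bm X^{(1)},\ldots,\bm X^{(n)}$ with $\dB(\bm M_{[k]},\bm Z_{[k]})\geq c\min\{1,k/n\}$ for every chronometer sequence $\bm Z$.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:finitelower}.
\end{proof}

The vector $\bm W$ is itself a minimum of $n$ i.i.d.\ exchangeable vectors. So for $n\geq C$ and $C\log n\leq k\leq d$, the worst-case error of the chronometer model has exact order $\min\{1,k/n+k^2/d\}$.

\section{Established models in the light of the uniform bounds}\label{sec:ex}

\subsection{Block extremes with seasons and trends}

Suppose that a block consists of seasons, each with at least $L$ identically distributed observations. Then $P_i\leq\mu/L$, so $(\mathrm N_{1/L})$ holds however much the seasons differ. If instead the laws have densities that differ from one another by a factor of at most $C$, then $(\mathrm N_{C/n})$ holds. In both cases Theorems~\ref{thm:upper} and~\ref{thm:free} quantify the accuracy of the models with finite exponent measure proposed in \cite{HOT}, which are accompanying laws.

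\subsection{Min-stable laws and shock models}

The construction \eqref{eq:H} respects the main subfamilies discussed in \cite{BMS}. If $\bm W$ is min-stable with exponential margins, its exponent measure is homogeneous. The map $\bm x\mapsto G_{\bm x}$ commutes with scaling, so $\bm Z$ is min-stable as well.

If $\bm W$ is an exogenous shock model, the finite components of each atom coincide. Then each $G_{\bm x}$ has a single jump and $H$ has independent increments. For a Marshall--Olkin vector both properties hold, and $H$ is a possibly killed L\'evy subordinator.

\subsection{Convex hulls}

Let $\xi_1,\ldots,\xi_n$ be i.i.d.\ points with a density in $\RR^m$, and let $(u_j)$ be dense in the unit sphere. The minimum of the sequences $(\langle\xi_i,u_j\rangle)_{j\in\N}$ determines the convex hull $Q_n$ of the points, and $K$ is its number of vertices. If $N$ is an independent Poisson variable with mean $n$, Theorem~\ref{thm:free} gives
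\[
\dB(Q_n,Q_N)\leq\frac{\ee[\text{number of vertices of }Q_n]}n.
\]
This holds for every density and every dimension $m$.

\subsection{Partitions and subspaces}

The partitions of $d$ vertices have breadth $d-1$ under common coarsening. The subspaces of a $d$-dimensional vector space have breadth $d$ under addition. By Theorem~\ref{thm:semi}, the components of a graph with $n$ i.i.d.\ edges, and the span of $n$ i.i.d.\ vectors, are within $4d/n$ of an infinitely divisible law. The distribution of the edges or vectors is arbitrary.

\section{Conclusion}\label{sec:concl}

We have determined, up to absolute constants, how well minima of independent vectors can be approximated by min-id laws. The answer does not depend on the dimension for survival functions, depends on it through $(\log d)^2$ for rectangles, and is linear in it for total variation. Together with Theorem~\ref{thm:finite}, this shows that the chronometer sequences of \cite{BMS} describe the block minima of any large homogeneous population, with an explicit error.

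Three questions are left open. We have not treated serial dependence. We have not found the optimal constants. Finally, we do not know whether the restriction $k\geq C\log n$ in Theorem~\ref{thm:finitelower} can be removed.

\appendix
\section{Proofs}\label{app}

We use the Mecke equation and the Harris--FKG inequality for Poisson processes \cite[Theorems 4.4 and 20.4]{LP}. The latter states that bounded increasing functionals of a Poisson process are non-negatively correlated.

\subsection{Proof of Proposition \ref{prop:sel}}\label{app:sel}

We keep the symbols $P_i$ and $\mu$ for their products with the uniform law of the mark, and we may assume $\mu\neq0$. Choose densities $\pi_i=\mathrm dP_i/\mathrm d\mu$ with $\sum_i\pi_i=1$. For $\xi=\{z_1,\ldots,z_k\}$ put
\[
V_i=P_i(Z(\xi)),\qquad a_i=\sum_{r=1}^k\pi_i(z_r).
\]
Note that $\sum_ia_i=k$.

\emph{Step 1: The likelihood ratio is a permanent.} By \eqref{eq:sel} and the Mecke equation, the law of $\kappa(\Pi)$ on $k$-point configurations is
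\begin{equation}\label{eq:lawP}
\frac1{k!}\,\id\{\kappa(\xi)=\xi\}\,e^{-\sum_iV_i}\,\mu(\mathrm dz_1)\cdots\mu(\mathrm dz_k).
\end{equation}
For $\kappa(\eta)$ we sum over the indices that produce $z_1,\ldots,z_k$. All other indices must avoid $Z(\xi)$. We obtain \eqref{eq:lawP} with the exponential replaced by
\[
\sum_{i_1,\ldots,i_k\text{ distinct}}\ \prod_{r=1}^k\pi_{i_r}(z_r)\prod_{i\notin\{i_1,\ldots,i_k\}}(1-V_i).
\]
Hence the density $R$ exists and vanishes for $k>n$. For $k\leq n$ it equals
\[
R(\xi)=e^{\sum_iV_i}\,\frac{\per A}{(n-k)!},
\]
where the $n\times n$ matrix $A$ has the $k$ rows $(\pi_i(z_r))_{i\leq n}$, followed by $n-k$ rows equal to $(1-V_i)_{i\leq n}$.

Put $s_m=m!\,e^mm^{-m}$. Since $(1+1/m)^m<e<(1+1/m)^{m+1/2}$, the sequence $s_m$ increases and $s_m/\sqrt m$ decreases. For $a\in[0,1)$ and $v\in[0,1]$ put
\[
\varphi(a,v)=e^{v-a}\Big(\frac{1-v}{1-a}\Big)^{1-a}=\big((1-t)e^t\big)^{1-a},\qquad t=\frac{v-a}{1-a}.
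\]
Then $0\leq\varphi\leq1$.

\emph{Step 2: Proof of part 2.} Here $\pi_i=1/n$, and all $V_i$ have a common value $V$. For $k<n$,
\begin{equation}\label{eq:Riid}
R(\xi)=\frac{n!}{(n-k)!\,n^k}(1-V)^{n-k}e^{nV}=\frac{s_n}{s_{n-k}}\,\varphi(k/n,V)^n\leq\sqrt{\frac n{n-k}}.
\end{equation}
Consequently $(1-1/R)_+\leq k/n$, which is trivially true for $k=n$ as well. The distance equals $\ee(1-1/R(\kappa(\eta)))_+$, and the claim follows.

\emph{Step 3: A lower bound for the permanent.} The van der Waerden inequality in the form of \cite{Gur} states that every non-negative $n\times n$ matrix satisfies
\[
\per A\geq\frac{n!}{n^n}\ \inf_{y_1,\ldots,y_n>0}\ \frac{\prod_r\sum_iA_{ri}y_i}{\prod_iy_i}.
\]
Assume that $a_i\leq1/2$ for all $i$. Then $k\leq n/2$, and the weights $w_i=(1-a_i)/(n-k)$ sum to one. The weighted inequality of arithmetic and geometric means gives
\[
\sum_i\pi_i(z_r)y_i\geq\prod_iy_i^{\pi_i(z_r)},\qquad
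\sum_i(1-V_i)y_i\geq\prod_i\Big(\frac{(1-V_i)y_i}{w_i}\Big)^{w_i}.
\]
In the product over all rows, $y_i$ receives the exponent $a_i+(1-a_i)=1$. Therefore
\[
\per A\geq\frac{n!}{n^n}(n-k)^{n-k}\prod_i\Big(\frac{1-V_i}{1-a_i}\Big)^{1-a_i},
\]
which is the same as
\[
R(\xi)\geq\frac{s_n}{s_{n-k}}\prod_i\varphi(a_i,V_i).
\]
For $a\leq1/2$ we have $|t|\leq1$, and so $\varphi(a,v)\geq(1-t)e^t\geq1-t^2\geq1-4(v-a)^2$. Since $s_n\geq s_{n-k}$ and the factors lie in $[0,1]$,
\begin{equation}\label{eq:1-R}
1-R(\xi)\leq4\sum_i(a_i-V_i)^2\qquad\text{whenever }\max_ia_i\leq1/2.
\end{equation}

\emph{Step 4: Proof of part 1.} Evaluate $a_i$ and $V_i$ at $\xi=\kappa(\Pi)$. For $|\theta|<1$, apply \eqref{eq:lawP} to the intensity $(1+\theta\pi_i)\mu$. The resulting law has total mass one, so
\[
\ee\Big[e^{-\theta V_i}\prod_{z\in\kappa(\Pi)}\big(1+\theta\pi_i(z)\big)\Big]=1.
\]
We may differentiate twice at $\theta=0$, because $|\kappa(\Pi)|\leq|\Pi|$ has all exponential moments. This yields
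\[
\ee(a_i-V_i)^2=\ee\sum_{z\in\kappa(\Pi)}\pi_i(z)^2.
\]
Now $\pi_i\leq p$ almost everywhere. Thus $\sum_i\pi_i^2\leq p$ and $a_i\leq p|\kappa(\Pi)|$. By \eqref{eq:1-R},
\[
\dB(\kappa(\eta),\kappa(\Pi))=\ee\big(1-R(\kappa(\Pi))\big)_+\leq4p\,\ee|\kappa(\Pi)|+\pp\big(p|\kappa(\Pi)|>1/2\big).
\]
Markov's inequality gives the first claim. If $|\kappa|\leq d$, then either the last probability vanishes or $4pd>1$. This gives the second claim.\qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We use the following interpolation. For each $i$ let $\eta_i^0$ and $\eta_i^1$ be finite point processes on $E_d$. Given $s\in[0,1]$, let $\eta_1,\ldots,\eta_n$ be independent, where $\eta_i$ has the law of $\eta_i^1$ with probability $s$ and the law of $\eta_i^0$ otherwise. Let $\bm M^s$ be the minimum of all their points, and let $\bm M^s_{-i}$ be the minimum without $\eta_i$. The probability $\pp(\bm M^s\in A)$ is a polynomial in $s$, and differentiating it gives
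\begin{equation}\label{eq:interp}
\pp(\bm M^1\in A)-\pp(\bm M^0\in A)=\int_0^1\sum_i\ee\,\delta_i(\bm M^s_{-i})\,\mathrm ds,
\end{equation}
where $\delta_i(\bm m)=\pp(\bm m\wedge\min\eta_i^1\in A)-\pp(\bm m\wedge\min\eta_i^0\in A)$. We always take $\eta_i^0=\{\bm X^{(i)}\}\cap E_d$, so that $\bm M^0$ has the law of $\bm M$.

\medskip
\emph{Borel sets.} Let $\pi_i=\mathrm dP_i/\mathrm d\mu$, and split $P_i=P_i'+P_i''$ with $P_i'=\min\{\pi_i,p\}\,\mu$. Condition $(\mathrm N_p)$, applied to the set $\{\pi_i>p\}$, gives $P_i''(E_d)\leq p$. Let $\eta_i^1$ consist of at most one point drawn from $P_i'$, together with an independent Poisson process with intensity $P_i''$.

Fix $\bm m$. Only the points in $F(\bm m)=\{\bm x:\bm m\wedge\bm x\neq\bm m\}$ matter for $\delta_i(\bm m)$. Let $v'$ and $v''$ be the masses of $F(\bm m)$ under $P_i'$ and $P_i''$, and let $v=v'+v''$.

The restriction of $\eta_i^0$ to $F(\bm m)$ is empty with probability $1-v$, and otherwise is a single point with distribution $P_i'+P_i''$. The restriction of $\eta_i^1$ is empty with probability $(1-v')e^{-v''}\geq1-v$. Its one-point part is $e^{-v''}(P_i'+(1-v')P_i'')$. The total variation distance of the restrictions is therefore the deficit on one-point configurations, and
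\[
|\delta_i(\bm m)|\leq v'(1-e^{-v''})+v''\big(1-(1-v')e^{-v''}\big)\leq v'v''+v''v\leq2pv.
\]
Both processes hit $F(\bm m)$ with probability at least $1-e^{-v}\geq v/2$. Hence
\[
\sum_i\ee|\delta_i(\bm M^s_{-i})|\leq4p\sum_i\pp\big(\eta_i\text{ hits }F(\bm M^s_{-i})\big)\leq4pd.
\]
The last step holds because an index $i$ for which $\eta_i$ hits $F(\bm M^s_{-i})$ is the only index that attains the minimum in some component. By \eqref{eq:interp}, $\dB(\bm M,\bm M^1)\leq4pd$.

The Poisson parts in $\bm M^1$ have total intensity $\mu''=\sum_iP_i''$. Replace them by $N$ independent draws from the sub-probability measure $\mu''/N$. The total variation error of this replacement tends to zero as $N\to\infty$. For large $N$, the measures $P_1',\ldots,P_n',\mu''/N,\ldots,\mu''/N$ sum to $\mu$, and each is at most $p\mu$. Proposition~\ref{prop:sel} and Example~\ref{ex:extremal} now give $\dB(\bm M^1,\bm Y)\leq4pd$. Altogether, $\dB(\bm M,\bm Y)\leq8pd$.

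\medskip
\emph{Rectangles.} Now let $\eta_i^1$ be a Poisson process with intensity $P_i$, so that $\bm M^1$ has the law of $\bm Y$. For every Borel set $D\subset E_d$ and every $s$,
\begin{equation}\label{eq:avoid}
\pp(\eta_l\text{ misses }D\text{ for all }l\neq i)\leq\prod_{l\neq i}e^{-P_l(D)}\leq e^{1-\mu(D)}.
\end{equation}
Let $A=\{\bm a<\bm x\leq\bm b\}$. Define $D_0=\{\bm x:x_j\leq a_j\text{ for some }j\}$. For $j$ with $b_j<\infty$ define $C_j=\{\bm x:x_j\leq b_j\}$ and $D_j=D_0\cup C_j$.

We have $\delta_i(\bm m)=0$ unless $\bm m>\bm a$. For $\bm m>\bm a$ let $U(\bm m)=\{j:m_j>b_j\}$ be the set of violated constraints. Let $j(\bm m)$ be its least element, or $0$ if it is empty. Put
\[
D(\bm m)=D_{j(\bm m)},\qquad\Lambda(\bm m)=\max\big\{\mu(D_j):j\in U(\bm m)\cup\{0\}\big\}.
\]
We claim that
\begin{equation}\label{eq:local}
|\delta_i(\bm m)|\leq p\big(1+\Lambda(\bm m)\big)\,P_i\big(D(\bm m)\big).
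\end{equation}
Write $v=P_i(D(\bm m))$ and $w=p(1+\Lambda(\bm m))$. By $(\mathrm N_p)$, we have $P_i(D_j)\leq w$ for all $j\in U(\bm m)\cup\{0\}$, and in particular $v\leq w$. If $U(\bm m)$ is empty, then $\delta_i(\bm m)=e^{-v}-(1-v)\in[0,v^2/2]$.

Otherwise let $Q=\{\bm x:\bm m\wedge\bm x\in A\}$. Then $Q\subset D(\bm m)$ and $\pp(\bm m\wedge\min\eta_i^0\in A)=P_i(Q)$. If $\eta_i^1$ has exactly one point in $D(\bm m)$ and this point lies in $Q$, then $\bm m\wedge\min\eta_i^1\in A$. Thus $\delta_i(\bm m)\geq P_i(Q)(e^{-v}-1)\geq-v^2$.

For the upper bound, note that $\eta_i^1$ hits $Q$ with probability at most $P_i(Q)$. Suppose it misses $Q$ and yet $\bm m\wedge\min\eta_i^1\in A$. Then it has a point $\bm x\in C_{j(\bm m)}\setminus(D_0\cup Q)$. For such a point, $U(\bm m\wedge\bm x)$ is a non-empty subset of $U(\bm m)$, so a second point lies in $C_{j(\bm m\wedge\bm x)}$. By the Mecke equation, the expected number of such pairs is at most $vw$. This proves \eqref{eq:local}.

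It remains to sum \eqref{eq:local} over $i$. Let $L=4\log(2d)$. We may assume $p(1+L)\leq1/2$, since otherwise the asserted bound exceeds one.

First consider values $\bm m>\bm a$ of $\bm M^s_{-i}$ with $\Lambda(\bm m)\leq L$. Then $P_i(D(\bm m))\leq1/2$, so $\eta_i$ misses $D(\bm m)$ with conditional probability at least $1/2$. In that case $\bm M^s>\bm a$ and $j(\bm M^s)=j(\bm m)$. These values therefore contribute at most
\[
2p(1+L)\sum_i\ee\Big[P_i\big(D(\bm M^s)\big);\ \bm M^s>\bm a,\ \mu\big(D(\bm M^s)\big)\leq L\Big]\leq2pL(1+L)
\]
to $\sum_i\ee|\delta_i(\bm M^s_{-i})|$.

Next suppose that $\bm M^s_{-i}>\bm a$ and $\Lambda(\bm M^s_{-i})>L$. Put $j=j(\bm M^s_{-i})$, and let $k$ attain the maximum that defines $\Lambda$. Then $\mu(D_j)\leq\mu(D_k)$, $\mu(D_k)>L$, and all $\eta_l$ with $l\neq i$ miss $D_k$. There are at most $4d^2$ pairs $(j,k)$. We sum over them and over $i$, using \eqref{eq:avoid} and $\sum_iP_i(D_j)\leq\mu(D_k)$. The contribution is at most
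\[
4d^2p\,\sup_{u>L}u(1+u)e^{1-u}\leq32d^2p\,e^{-L/2}=8p,
\]
because $u(1+u)e^{1-u/2}\leq8$ for $u\geq0$. Finally, $8+2L(1+L)\leq70\log^2(2d)$.

\medskip
\emph{Survival functions.} If $\bm b=\binf$, then $U(\bm m)$ is always empty. With $u=\mu(D_0)$, we obtain from \eqref{eq:avoid} and $(\mathrm N_p)$ that
\[
\sum_i\ee|\delta_i(\bm M^s_{-i})|\leq\tfrac12e^{1-u}\sum_iP_i(D_0)^2\leq\tfrac12\,p\,u(1+u)e^{1-u}\leq2p.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

All three bounds come from one model. There are two groups of $m$ components. Independently for each $i\leq n$, observation $i$ picks group 1 with probability $\theta$, group 2 with probability $\theta$, and no group otherwise. It hits each component of the chosen group independently with probability $1-e^{-h}$.

Let $N_l$ be the number of observations that pick group $l$, and let $T_l$ be the number of components of group $l$ that are hit at least once. Given the choices of groups, $T_1$ and $T_2$ are independent, with $T_l\sim\mathrm{Bin}(m,1-e^{-hN_l})$.

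\begin{lem}[Negative dependence of the two groups]\label{lem:neg}
\leavevmode
\begin{enumerate}
\item If $\theta=1/2$ and $h=2\log(2m)/n$, then for an absolute constant $c>0$
\[
\Cov\big(\id\{T_1=m\},\id\{T_2=m\}\big)\leq-c\min\{1,\log^2(2m)/n\}.
\]
\item If $m\leq n/3000$, $\theta=m/n$ and $h=1/m$, then there is a non-decreasing $f:\RR\to[0,1]$ with $\Cov(f(T_1),f(T_2))\leq-10^{-4}\,m/n$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $g(x)=(1-e^{-hx})^m$, and let $N,N'$ be independent $\mathrm{Bin}(n,1/2)$ variables. The covariance equals
\[
\Cov\big(g(N),g(n-N)\big)=-\tfrac12\,\ee\Big[\big(g(N)-g(N')\big)\big(g(n-N')-g(n-N)\big)\Big].
\]
The product in the brackets is always non-negative. By the Paley--Zygmund inequality for $(N-n/2)^2$ and symmetry, the events $\{N\geq n/2+\sqrt n/4\}$ and $\{N'\leq n/2-\sqrt n/4\}$ each have probability at least $3/32$. On their intersection both factors are at least
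\[
g(n/2+\sqrt n/4)-g(n/2)=\psi\Big(\frac{\log(2m)}{2\sqrt n}\Big)-\psi(0),\qquad\psi(y)=\Big(1-\frac{e^{-y}}{2m}\Big)^m.
\]
The function $\psi$ increases, and $\psi'\geq1/(4e)$ on $[0,1]$. The claim follows.

2. Let $I_i$ and $I_i'$ indicate that observation $i$ picks group 1 and group 2, respectively. Let $\chi_i$ and $\chi_i'$ be their standardized versions. Then $\ee\chi_i\chi_i'=-\rho$ with $\rho=\theta/(1-\theta)$. For $f$ with values in $[0,1]$, expand
\[
\ee[f(T_1)\mid I_1,\ldots,I_n]=\sum_{J\subset\{1,\ldots,n\}}c_J\prod_{i\in J}\chi_i.
\]
Group 2 has the same expansion in the $\chi_i'$. Since $\sum_{J\neq\emptyset}c_J^2\leq1/4$,
\begin{equation}\label{eq:walsh}
\Cov\big(f(T_1),f(T_2)\big)=\sum_{J\neq\emptyset}(-\rho)^{|J|}c_J^2\leq-\rho\,n\theta(1-\theta)\,\delta^2+\rho^2/4,
\end{equation}
where $\delta=\ee[f(T_1)\mid I_n=1]-\ee[f(T_1)\mid I_n=0]$.

Let $N$ and $T$ be the values of $N_1$ and $T_1$ produced by the first $n-1$ observations. The mean and variance of $N$ are at most $m$. Hence
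\[
\ee(1-T/m)=\ee e^{-N/m}\geq e^{-1},\qquad\Var T\leq m/4+\Var N\leq5m/4.
\]
Let $f$ rise linearly from $0$ at $\ee T-5\sqrt m$ to $1$ at $\ee T+5\sqrt m$, and be constant elsewhere. A further observation in group 1 hits a new component with conditional probability $1-e^{-(1-T/m)}\geq(1-T/m)/2$. By Chebyshev's inequality,
\[
\delta\geq\frac1{20\sqrt m}\,\ee\big[1-T/m;\ |T-\ee T|\leq4\sqrt m\big]\geq\frac{e^{-1}-5/64}{20\sqrt m}\geq\frac1{70\sqrt m}.
\]
So $n\theta(1-\theta)\delta^2\geq1/5000$, while $\rho/4\leq10^{-4}$. By \eqref{eq:walsh}, the covariance is at most $-10^{-4}\rho\leq-10^{-4}m/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $2m\leq d$. Set $X_j^{(i)}=0$ if observation $i$ hits component $j$, and $X_j^{(i)}=\infty$ otherwise. For $\bm x\in S_d$, let $T_l(\bm x)$ count the components in group $l$ with $x_j\leq0$. Each part of Lemma~\ref{lem:neg} gives non-increasing functions $f_1,f_2:S_d\to[0,1]$ with $\Cov(f_1(\bm M),f_2(\bm M))\leq-\gamma$, for the stated value of $\gamma$. By (F2), this covariance is non-negative for every min-id $\bm Z$. Hence
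\begin{equation}\label{eq:three}
\max_{\phi\in\{f_1,\,f_2,\,f_1f_2\}}|\ee\phi(\bm M)-\ee\phi(\bm Z)|\geq\gamma/3.
\end{equation}

In part 1 of the lemma, the three functions are indicators of sets $\{\bm x\leq\bm b\}$. The choice $m=\lfloor d/2\rfloor$ gives the bound for $\dR$. For $m=1$, the functions $1-f_1$ and $1-f_2$ have the same covariance, and they and their product are indicators of sets in $\mathcal O$. This gives the bound for $\dO$.

For $n\geq3000$, part 2 with $m=\min\{\lfloor d/2\rfloor,\lfloor n/3000\rfloor\}$ gives the bound for $\dB$. For $n<3000$, the bound for $\dO$ suffices after decreasing $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blocks}}\label{app:blocks}

Let $P$ be the full law of $\bm X^{(1)}$ on $S_d$. We enlarge the rule $\kappa$ of Example~\ref{ex:extremal}. Let $\bar\kappa(\omega)$ consist of $\kappa(\omega)$ and the $d-|\kappa(\omega)|$ remaining points with the smallest marks. If $|\omega|<d$, set $\bar\kappa(\omega)=\omega$.

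This is again a selection rule. For $|\xi|<d$, take the whole space as $\bar Z(\xi)$. For $|\xi|=d$, take the union of $Z(\xi)$ and the points whose mark is smaller than some mark in $\xi\setminus\kappa(\xi)$. Larger $\xi$ are never selected.

Let $V(\xi)$ be the probability that a marked observation falls into $\bar Z(\xi)$. By Step 1 of Appendix~\ref{app:sel}, the points selected from a sample of any size $m\geq d$ have the law
\[
\frac{m!}{(m-d)!}(1-V)^{m-d}\,\sigma(\mathrm d\xi),
\]
where $\sigma$ does not depend on $m$. Thus $\int(1-V)^l\,\mathrm d\sigma=l!/(l+d)!$ for all integers $l\geq0$. These moments identify the image of $\sigma$ under $V$ as $v^{d-1}\mathrm dv/(d-1)!$ on $[0,1]$. For $m=n$, the variable $V$ is therefore $\mathrm{Beta}(d,n-d+1)$. In particular, $\ee V=d/(n+1)$ and $\ee\log(1-V)=-\sum_{i=0}^{d-1}1/(n-i)$.

By the data processing inequality and \eqref{eq:Riid}, the Kullback--Leibler divergence satisfies
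\[
\mathrm{KL}(\bm M\,\|\,\bm Y)\leq\ee\log R(\bar\kappa(\eta))=\sum_{i=0}^{d-1}g(i)-\frac d{n+1},\qquad g(x)=\log\Big(1-\frac xn\Big)+1-\frac{n-d}{n-x}.
\]
The function $g$ is concave and $\int_0^dg=0$. The trapezoidal rule gives $\sum_{i<d}g(i)\leq(g(0)-g(d))/2$. Since $-\log(1-x)\leq x+x^2$ for $x\in[0,1/2]$,
\[
\mathrm{KL}(\bm M\,\|\,\bm Y)\leq\frac12\Big(\frac dn-\log\Big(1-\frac dn\Big)\Big)-\frac d{n+1}\leq\frac{d^2}{2n^2}+\frac d{n^2}\leq\frac{2d^2}{n^2}.
\]
Additivity of the divergence and Pinsker's inequality prove the first claim.

For the second claim, take the example used for $\dB$ in Theorem~\ref{thm:lower}. It satisfies \eqref{eq:three} with $\gamma\geq c'd/n$ for an absolute $c'>0$. Choose the maximizing $\phi$, and compare its average over the $r$ blocks with the midpoint of its two means. By Hoeffding's inequality, this test errs with probability at most $\exp(-r\gamma^2/18)$ under each of the two laws.\qed

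\subsection{Proof of Theorem \ref{thm:semi}}\label{app:semi}

\emph{Upper bound.} Let $b<\infty$ and $M_l=X_1\wedge\cdots\wedge X_l$. If the removal of an element changes the meet of a family, then that element belongs to every subfamily with the same meet. There are at most $b$ such elements. By symmetry,
\begin{equation}\label{eq:record}
\pp(M_{l+1}\neq M_l)\leq b/(l+1).
\end{equation}

Fix $z\in T$. For a configuration $\omega$, let $m_u(\omega)$ be the meet of $z$ and all points with mark less than $u$. Put
\[
Z(\omega)=\{(x,u):x\wedge m_u(\omega)\neq m_u(\omega)\},\qquad\kappa(\omega)=\omega\cap Z(\omega).
\]
By induction over the marks, either side of \eqref{eq:sel} implies $m_u(\omega)=m_u(\xi)$ for all $u$, and this implies the other side. So $\kappa$ is a selection rule, and it preserves the meet with $z$.

Let $N_l$ be an independent Poisson variable with mean $l$. Part 2 of Proposition~\ref{prop:sel} gives
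\[
\dB(z\wedge M_l,\ z\wedge M_{N_l})\leq\frac1l\sum_{i=1}^l\pp(z\wedge M_i\neq z\wedge M_{i-1}).
\]
If $z$ is the meet of $m$ further independent observations, the mean of the right-hand side is at most $b/(m+1)$, by \eqref{eq:record}.

Split the sample into parts of sizes $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$. Replacing the size of the first part by a Poisson variable costs at most $b/(n_2+1)$. Doing the same for the second part then costs at most $b\,\ee(N_{n_1}+1)^{-1}\leq b/n_1$. Hence $\dB(M_n,M_{N_n})\leq4b/n$, and $M_{N_n}$ is $\wedge$-id.

\emph{Lower bound.} Let $d$ be finite with $2\leq d\leq b$. By the definition of breadth, some family of at least $d$ elements has no proper subfamily with the same meet. This property passes to subfamilies, so we may choose such a family $a_1,\ldots,a_d$. Put $c_j=\bigwedge_{i\neq j}a_i$.

Define $\Phi:T\to\{0,\infty\}^d$ by setting $\Phi_j(x)=\infty$ if $x\wedge c_j=c_j$, and $\Phi_j(x)=0$ otherwise. Then $\Phi$ is measurable and $\Phi(x\wedge y)=\Phi(x)\wedge\Phi(y)$. The neutral element is mapped to $\binf$, and $\Phi(a_j)$ vanishes exactly in component $j$. So $\Phi$ is onto, and the example for $\dB$ in Theorem~\ref{thm:lower} lifts to $T$. The map $\Phi$ sends $\wedge$-id laws to min-id laws and does not increase $\dB$. Therefore $\Delta_n(T)\geq c\min\{1,d/n\}$.\qed

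\subsection{Proof of Theorem \ref{thm:finite}}\label{app:finite}

1. For each $t$, the number of atoms of $\Xi$ with $G_{\bm x}(t)>0$ is Poisson with finite mean. Hence $H$ is non-decreasing and c\`adl\`ag, with $H_{-\infty}=0$ and $\pp(H_t=0)>0$. It is infinitely divisible because $\Xi$ is.

Attach to each atom, independently, a sequence $I_1,I_2,\ldots$ of i.i.d.\ uniform indices in $\{1,\ldots,d\}$. Define $J_1,\ldots,J_k$ recursively as follows. Set $J_j=I_j$ if $I_j\notin\{J_1,\ldots,J_{j-1}\}$, and otherwise draw $J_j$ uniformly from the unused indices. Then $\pp(I_j\neq J_j)=(j-1)/d$. The construction is invariant under relabelling $\{1,\ldots,d\}$. So the event $\{I_j\neq J_j\}$ is independent of $I_j$, and it is also independent of $J_j$. Put
\[
Z_j=\min_{\bm x\in\Xi}x_{I_j(\bm x)},\qquad\widetilde W_j=\min_{\bm x\in\Xi}x_{J_j(\bm x)}.
\]
Given $\Xi$, the $Z_j$ are i.i.d.\ with survival function $e^{-H}$. Thus $\bm Z$ is the chronometer sequence of $H$.

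Let $\nu$ be the exponent measure of $\bm W$. By exchangeability, for all distinct $i_1,\ldots,i_k$,
\[
\nu\{\bm x:x_{i_j}\leq t_j\text{ for some }j\leq k\}=-\log\pp(\bm W_{[k]}>\bm t).
\]
Averaging over $(J_1,\ldots,J_k)$ shows that $(\widetilde W_1,\ldots,\widetilde W_k)$ has the law of $\bm W_{[k]}$.

Fix $j$, and condition on the atoms and their indices $J_j$. If $\widetilde W_j<\infty$, choose an atom that attains it. The event $\widetilde W_j<Z_j$ forces $I_j\neq J_j$ for this atom, so it has probability at most $(j-1)/d$. Conditioning on the indices $I_j$ instead gives the same bound for the event $Z_j<\widetilde W_j$. Summing over $j\leq k$ gives $k(k-1)/d$.

2. The accompanying vector $\bm Y$ is exchangeable and has a finite exponent measure, so part 1 applies to it. The vectors $\bm X^{(i)}_{[k]}$ satisfy $(\mathrm N_p)$ in dimension $k$, and their accompanying vector is $\bm Y_{[k]}$. Theorem~\ref{thm:upper} gives $\dB(\bm M_{[k]},\bm Y_{[k]})\leq8pk$.\qed

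\subsection{Proof of Theorem \ref{thm:finitelower}}\label{app:finitelower}

1. Let the exponent measure of $\bm W$ be $1/4$ times the uniform law on the permutations of $(1,\ldots,d)$. Put $\beta=\min\{1,k(k-1)/(2d)\}$. Let $F=\{1,\ldots,d\}^k$, and let $F'\subset F$ consist of the vectors with a repeated entry.

Consider $k$ i.i.d.\ variables conditioned to lie in $\{1,\ldots,d\}$. By Maclaurin's inequality, a repetition is least likely for the uniform law. Its probability is therefore at least $1-e^{-k(k-1)/(2d)}\geq\beta/2$. By de Finetti's theorem, the function $\phi=\id_{F'}-(\beta/2)\id_F$ satisfies $\ee\phi(\bm Z_{[k]})\geq0$ for every exchangeable sequence $\bm Z$.

For $\bm W$, we have $\pp(\bm W_{[k]}\in F)=1-e^{-1/4}\geq1/5$. A repetition requires two distinct atoms $\bm x,\bm x'$ with $x_j=x'_l$ for some $j<l\leq k$. The expected number of such coincidences is $\binom k2/(16d)$, and the probability of having at least two atoms is at most $1/16$. Thus $\pp(\bm W_{[k]}\in F')\leq\beta/16$, and $\ee\phi(\bm W_{[k]})\leq-\beta/30$. The values of $\phi$ lie in an interval of length one, so the distance is at least $\beta/30$.

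2. Let $m=\min\{\lfloor k/20\rfloor,\lfloor n/3000\rfloor\}$ and $\theta=m/n$. Each observation picks level $1$ or level $2$ with probability $\theta$ each, and otherwise equals $\binf$. Given its level $l$, each component independently equals $l$ with probability $1-e^{-1/m}$, and equals $\infty$ otherwise. Let $N_l$ count the observations at level $l$. Then $\bm M$ is conditionally i.i.d.\ with cumulative hazard
\[
H_t=\frac{N_1}m\id\{t\geq1\}+\frac{N_2}m\id\{t\geq2\}.
\]

For a sequence $\bm x$, let $T_1$ count the indices $j\leq m$ with $x_j\leq1$. Among the first $m$ indices $j>m$ with $x_j>1$, let $T_2$ count those with $x_j\leq2$. Set $T_2=m$ if there are fewer than $m$ such indices. Consider any conditionally i.i.d.\ sequence with cumulative hazard $H$. Given $H$, the variables $T_1$ and $T_2$ are independent, with
\[
T_1\sim\mathrm{Bin}(m,1-e^{-H_1}),\qquad T_2\sim\mathrm{Bin}(m,1-e^{-(H_2-H_1)}).
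\]
Here $H_2-H_1$ is read as $\infty$ if $H_1=\infty$.

For $\bm M$, this is the model of Lemma~\ref{lem:neg}, part 2. So $\Cov(f(T_1),f(T_2))\leq-10^{-4}m/n$. For a chronometer sequence, (F3) shows that $H_1$ and $H_2-H_1$ are both increasing functionals of a Poisson process. By the Harris--FKG inequality, the covariance is then non-negative. As in \eqref{eq:three}, the two laws of $(T_1,T_2)$ are at distance at least $10^{-4}m/(3n)$.

The pair $(T_1,T_2)$ is determined by $\bm x_{[k]}$ whenever at least $m$ of $x_{m+1},\ldots,x_k$ exceed $1$. Since $\ee N_1=m$ and $19e^{-2}>2$, Chernoff's inequality shows that this fails for $\bm M$ with probability at most
\[
\pp(N_1>2m)+\pp\big(\mathrm{Bin}(19m,e^{-2})<m\big)\leq2e^{-c'm},
\]
where $c'>0$ is absolute. A maximal coupling of the first $k$ components therefore gives
\[
\dB(\bm M_{[k]},\bm Z_{[k]})\geq\frac{10^{-4}m}{3n}-2e^{-c'm}.
\]
For $n\geq C$ and $k\geq C\log n$ with $C$ large enough, the second term is at most half of the first.\qed

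\end{document}
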